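\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[top=1.2in,bottom=1.4in,left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOS}{\mathrm{Homeo}^+(S^1)}
\newcommand{\HOZ}{\mathrm{Homeo}_\Z^+(\R)}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\rotild}{\widetilde{\mathrm{rot}}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Mod}{\mathrm{Mod}}

\title[Rigid actions with a Fuchsian torus]{A short proof that rigid actions with a Fuchsian torus are Fuchsian}
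\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mann and Wolff proved that a path-rigid action of a closed genus $g$ surface
group on the circle is semi-conjugate to a Fuchsian action if its Euler number
is at least $g$ in absolute value, or more generally if it has a Fuchsian
one-holed torus. We give a short proof of both statements. One application of
the intermediate value theorem shows that the property of being Fuchsian
passes from a torus to its neighbors. The path component of the action is then
invariant under the mapping class group, and this forces the Euler number to
be maximal.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $\Gamma_g$ is the fundamental group of a closed oriented surface
$\Sigma_g$ of genus $g\geq 2$. Its orientation-preserving actions on the circle
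form the space $\Hom(\Gamma_g,\HOS)$, which carries the topology of uniform
convergence on generators. Each action $\rho$ has an integer \emph{Euler number}
$\eu(\rho)$, and Milnor and Wood \cite{Milnor,Wood} proved that
\begin{equation}\label{eq:MW}
|\eu(\rho)|\leq 2g-2 .
\end{equation}
The bound is attained by the \emph{Fuchsian} actions, that is, by discrete
faithful representations into $\PSL$. Matsumoto \cite{Matsumoto} showed that,
conversely, every $\rho$ with $|\eu(\rho)|=2g-2$ is semi-conjugate to a Fuchsian
action. Since the Euler number is constant along paths, such actions have the
following property.

\begin{definition}
A \emph{deformation} of $\rho$ is a continuous path in $\Hom(\Gamma_g,\HOS)$
starting at $\rho$. The action $\rho$ is \emph{path-rigid} if every deformation
of $\rho$ stays in its semi-conjugacy class.
\end{definition}

The purpose of this note is to give a new proof of the converse found by Mann
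and Wolff \cite{MW19}.

\begin{theorem}[Mann--Wolff]\label{thm:Euler}
If $\rho\in\Hom(\Gamma_g,\HOS)$ is path-rigid and $|\eu(\rho)|\geq g$, then
$|\eu(\rho)|=2g-2$ and $\rho$ is semi-conjugate to a Fuchsian action.
\end{theorem}

As in \cite{MW19}, this is deduced from a stronger statement, in which the
hypothesis concerns a single one-holed torus. Here $\rotild$ is the translation
number, and tildes denote lifts to $\R$.

\begin{theorem}[Mann--Wolff]\label{thm:Torus}
Let $\rho\in\Hom(\Gamma_g,\HOS)$ be path-rigid. Assume that
\[ \rotild\,[\widetilde{\rho(a)},\widetilde{\rho(b)}]=\pm1 \]
for some simple loops $a,b\in\Gamma_g$ that cross at the base point and meet
nowhere else. Then $|\eu(\rho)|=2g-2$ and $\rho$ is semi-conjugate to a Fuchsian
action.
\end{theorem}

\subsection{Earlier work}
Path-rigidity alone does not give the conclusion: Mann \cite{Mann} proved that
lifts of Fuchsian actions to finite covers of the circle are also path-rigid.
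In \cite{MW24}, by a much longer argument, Mann and Wolff show that there are no
other path-rigid actions with nonzero Euler number, up to semi-conjugacy.

The proof of Theorem~\ref{thm:Torus} in \cite{MW19} first passes to a minimal
action and shows that many simple closed curves act with north--south dynamics.
It then determines the cyclic order of the fixed points along chains of two,
three and five curves, and reads off the Euler numbers of four-holed spheres.
None of these steps is needed here. We only ask whether a curve has a fixed
point, and we never locate one.

Several ingredients are borrowed. The reduction of Theorem~\ref{thm:Euler} to
Theorem~\ref{thm:Torus}, and the use of bending to realize Dehn twists by paths,
come from \cite{MW19}. Bending by homeomorphisms that push all points in the
same direction is a technique of \cite{MW24}, and comparison with larger
monotone maps is the basic method of Calegari and Walker \cite{CW}. The count of
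pairs of pants in Section~\ref{sec:Step3} adapts an argument used in
\cite[\S2.1]{MW20} for actions that extend to the mapping class group of a
marked surface. The new ingredients are Lemma~\ref{lem:Sweep}(ii) and its use in
Proposition~\ref{prop:Spread}. We prove everything that we take from these
papers. Apart from textbook facts on rotation numbers and on curves, we quote
three results: inequality \eqref{eq:MW} and Matsumoto's theorem, which are used
in the last lines only, and Lickorish's generating set for the mapping class
group.

\subsection{Outline}
Section~\ref{sec:Prelim} fixes notation and reduces Theorem~\ref{thm:Euler} to
Theorem~\ref{thm:Torus}. The latter is proved in three steps.
\begin{enumerate}[1.]
\item If $a$ and $b$ generate a Fuchsian torus and $c$ is any homeomorphism, then
  a suitable bending along $b$ gives $ca^2$ a fixed point
  (Section~\ref{sec:Step1}).
\item For a path-rigid action, it follows that Fuchsian tori spread along
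  Lickorish's system of curves, so that every mapping class preserves the path
  component of the action (Section~\ref{sec:Step2}).
\item This symmetry makes the Euler number a nonzero multiple of $2g-2$
  (Section~\ref{sec:Step3}).
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:Prelim}

\subsection{Translation numbers and the Euler number}
Lifts of elements of $\HOS$ to $\R$ form the group $\HOZ$ of increasing
homeomorphisms commuting with $x\mapsto x+1$. We denote lifts by capital letters,
read products from right to left, and put $[A,B]=ABA^{-1}B^{-1}$. (The other
usual conventions for commutators only affect signs below.)

The \emph{translation number} of $F\in\HOZ$ is $\rotild(F)=\lim F^n(0)/n$. It is
continuous, invariant under conjugation, and changes sign under inversion. For
$n\in\Z$ we have $\rotild(F+n)=\rotild(F)+n$ and
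\begin{equation}\label{eq:rot}
\begin{aligned}
\rotild(F)\geq n &\iff F(x)\geq x+n \text{ for some } x,\\
\rotild(F)\leq n &\iff F(x)\leq x+n \text{ for some } x.
\end{aligned}
\end{equation}
The \emph{rotation number} $\rot(f)\in\R/\Z$ of $f\in\HOS$ is the class of
$\rotild(F)$ for any lift $F$. It vanishes exactly when $f$ has a fixed point.
See \cite{Ghys} for this material.

Two actions $\rho_1,\rho_2$ are \emph{semi-conjugate} if there is a nondecreasing
map $h\colon\R\to\R$ commuting with $x\mapsto x+1$ such that, for every
$w\in\Gamma_g$, suitable lifts $W_i$ of $\rho_i(w)$ satisfy $hW_1=W_2h$. As
$h-\id$ is bounded, this implies $\rot\,\rho_1(w)=\rot\,\rho_2(w)$.

Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\Gamma_g$, with relation
$\prod_i[a_i,b_i]=1$, and let $A_i,B_i$ lift their images under $\rho$. The Euler
number is characterized by
\begin{equation}\label{eq:eu}
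[A_1,B_1]\cdots[A_g,B_g](x)=x+\eu(\rho)\qquad\text{for all }x\in\R .
\end{equation}
Finally, for $u,v\in\Gamma_g$ and lifts $U,V$ of $\rho(u),\rho(v)$, put
\[
\kappa(u,v)=\rotild\,[U,V],\qquad
\sigma(u,v)=\rotild(UV)-\rotild(U)-\rotild(V).
\]
These numbers depend on $\rho$ but not on the choice of lifts.

\subsection{Bending and Dehn twists}\label{ss:Bend}
A \emph{curve} is a simple closed curve in $\Sigma_g$. Two curves \emph{meet
once} if they have exactly one common point and cross there; both are then
nonseparating. We write $T_\alpha$ for the Dehn twist about $\alpha$, and $\Mod$
for the group of isotopy classes of orientation-preserving homeomorphisms of
$\Sigma_g$.

A mapping class induces an automorphism of $\Gamma_g$, well defined up to inner
automorphisms. Precomposition by an inner automorphism preserves each path
component of $\Hom(\Gamma_g,\HOS)$, because $\HOS$ is path-connected. So $\Mod$
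permutes these path components. \emph{We denote by $\Mod_\rho$ the stabilizer of
the path component of $\rho$.}

\begin{lemma}\label{lem:Inv}
Let $\rho$ be path-rigid and $u,v\in\Gamma_g$. The numbers $\rot\,\rho(u)$,
$\kappa(u,v)$ and $\sigma(u,v)$ are constant along deformations of $\rho$. Hence
they do not change when $u,v$ are replaced by $\varphi(u),\varphi(v)$, for any
automorphism $\varphi$ induced by an element of $\Mod_\rho$.
\end{lemma}

\begin{proof}
Given a deformation $\rho_t$, lift $\rho_t(u)$ and $\rho_t(v)$ continuously in
$t$. The translation number of any word in these lifts is continuous in $t$, and
it is constant modulo $\Z$ by path-rigidity. So it is constant. For the last
assertion, take a deformation from $\rho$ to $\rho\circ\varphi$.
\end{proof}

Our deformations are built from flows. If $B\in\HOZ$ has a fixed point, then it
is the time-one map of a continuous flow $(B^t)_{t\in\R}$ in $\HOZ$. Indeed, on
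each component of $\R\smallsetminus\Fix(B)$ the map $B$ is conjugate to the unit
translation of $\R$. Use these conjugacies, chosen compatibly with integer
translations, to transport the translation flow, and let $B^t$ be the identity
on $\Fix(B)$. Continuity in $(t,x)$ at points of $\Fix(B)$ holds because
$B^t(x)$ lies between $B^{-N}(x)$ and $B^N(x)$ whenever $|t|\leq N$.

Now let $\alpha$ and $\beta$ meet once. Take the base point on
$\alpha\smallsetminus\beta$, let $a$ be the loop $\alpha$, and let
$K=\pi_1(\Sigma_g\smallsetminus\beta)$. By van Kampen's theorem, $\Gamma_g$ is an
HNN extension
\[ \Gamma_g=\langle K,a\mid aba^{-1}=b'\rangle, \]
where $b,b'\in K$ run parallel to $\beta$ on its two sides and are joined to the
base point along $\alpha$. If $h\in\HOS$ commutes with $\rho(b)$, we can
therefore define an action $\rho_h$, the \emph{bending of $\rho$ along $\beta$},
by
\begin{equation}\label{eq:bend}
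\rho_h|_K=\rho|_K,\qquad \rho_h(a)=\rho(a)h .
\end{equation}
It depends continuously on $h$, and $\rho_{\id}=\rho$.

\begin{lemma}\label{lem:Twist}
If a nonseparating curve $\beta$ acts under $\rho$ with a fixed point, then
$T_\beta\in\Mod_\rho$.
\end{lemma}

\begin{proof}
Choose $\alpha$ meeting $\beta$ once, and use the notation above. Embed $\rho(b)$
in a flow $h_t$ with $h_1=\rho(b)$. The path $\rho_{h_t}$ joins $\rho$ to
$\rho\circ\varphi$, where $\varphi$ is the identity on $K$ and $\varphi(a)=ab$.
This automorphism is induced by $T_\beta$ or its inverse.
\end{proof}

\subsection{Systems of curves and Fuchsian pairs}
We use the following standard facts, where curves are taken up to isotopy.
\begin{enumerate}[(C1)]
\item $\Mod$ acts transitively on nonseparating curves, and on pairs of curves
  that meet once \cite[\S1.3]{FM}.
\item If $\alpha$ and $\beta$ are disjoint, then $T_\alpha(\beta)=\beta$. If they
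  meet once, then $T_\alpha T_\beta(\alpha)=\beta$ \cite[\S3.5]{FM}.
\item (Lickorish \cite{Lickorish}; see \cite[Theorem~4.13]{FM}.) $\Mod$ is
  generated by the twists about a system of $3g-1$ curves, any two of which are
  disjoint or meet once. The graph with these curves as vertices, and an edge
  for each pair that meets, is a tree.
\end{enumerate}

\begin{definition}
Let $\alpha$ and $\beta$ meet once, and let $a,b\in\Gamma_g$ be the loops obtained
by joining the base point to their common point by a path. The pair
$\{\alpha,\beta\}$ is \emph{Fuchsian} for $\rho$ if $|\kappa(a,b)|\geq1$.
\end{definition}

Changing the path, reversing a curve or exchanging the two curves replaces the
commutator of the lifts by a conjugate of itself or of its inverse. Moreover,
two curves that meet once are determined up to ambient isotopy by their isotopy
classes \cite[\S2.3]{FM}. So the definition depends only on the unordered pair
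of isotopy classes. The hypothesis of Theorem~\ref{thm:Torus} provides a Fuchsian
pair, and this is the only way in which we use it. The hypothesis of
Theorem~\ref{thm:Euler} provides one too.

\begin{lemma}\label{lem:Exists}
If $|\eu(\rho)|\geq g$, then some pair of curves is Fuchsian for $\rho$.
\end{lemma}

\begin{proof}
Otherwise $|\rotild\,[A_i,B_i]|<1$ for every $i$. By \eqref{eq:rot}, each of the
$g$ commutators in \eqref{eq:eu} then moves every point by less than $1$, and so
$|\eu(\rho)|<g$.
\end{proof}

For both theorems, it remains to show that a path-rigid action with a Fuchsian
pair has Euler number $\pm(2g-2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Step 1: Existence of fixed points}\label{sec:Step1}

All the dynamics in the proof is contained in the next lemma, whose first part
is classical.

\begin{lemma}\label{lem:Sweep}
Let $a,b\in\HOS$ have lifts $A,B$ with $|\rotild\,[A,B]|\geq1$.
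\begin{enumerate}[(i)]
\item Each of $a$ and $b$ has a fixed point.
\item There is a path $(h_t)_{t\in[0,1]}$ in the centralizer of $b$, with
  $h_0=\id$, such that for every $c\in\HOS$ the homeomorphism $c(ah_t)^2$ has a
  fixed point for some $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rot}, the commutator $(AB)(BA)^{-1}$ moves some point by at least
$1$. So there is $z\in\R$ such that, for every choice of lifts,
\begin{equation}\label{eq:gap}
|AB(z)-BA(z)|\geq1 .
\end{equation}
If $b$ had no fixed point, we could choose $B$ with $x<B(x)<x+1$ for all $x$.
Then $AB(z)$ and $BA(z)$ would both lie in the open interval $(A(z),A(z)+1)$,
contrary to \eqref{eq:gap}. The same argument applies to $a$, which proves (i).

For (ii), choose $B$ with a fixed point and embed it in a flow $B^t$. Define
\[ H_t(x)=\max\{B^t(x),B^{-t}(x)\}. \]
This is a continuous path in $\HOZ$. It starts at the identity and commutes with
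$B$, since $B$ is increasing. Let $h_t$ be its projection to $\HOS$.

According to the sign in \eqref{eq:gap}, we have
\[
BAB^{-1}(y)\geq A(y)+1\ \text{ for } y=B(z),
\quad\text{or}\quad
B^{-1}AB(y)\geq A(y)+1\ \text{ for } y=z .
\]
Since $H_1\geq B$ and $H_1\geq B^{-1}$, in either case
\[ H_1AH_1(y)\geq A(y)+1 . \]
Now let $C$ be a lift of $c$, and put $F_t=CAH_tAH_t$. Applying $CA$ to the last
inequality gives $F_1(y)\geq F_0(y)+1$. By the intermediate value theorem,
$F_t(y)-y$ is an integer for some $t$. For this $t$, the image of $y$ in the
circle is fixed by $c(ah_t)^2$.
\end{proof}

Part (i) and Lemma~\ref{lem:Twist} give the following.

\begin{corollary}\label{cor:Twists}
If $\{\alpha,\beta\}$ is Fuchsian for $\rho$, then
$T_\alpha,T_\beta\in\Mod_\rho$. \qed
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Step 2: Invariance under the mapping class group}\label{sec:Step2}

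By Lemma~\ref{lem:Inv}, if $\rho$ is path-rigid then $\Mod_\rho$ takes Fuchsian
pairs to Fuchsian pairs. We use this to pass from one pair to the next.

\begin{proposition}\label{prop:Spread}
Let $\rho$ be path-rigid, and let $\{\alpha,\beta\}$ be Fuchsian for $\rho$. If a
curve $\gamma$ meets $\alpha$ once and is disjoint from $\beta$, then
$\{\alpha,\gamma\}$ is Fuchsian for $\rho$.
\end{proposition}

\begin{proof}
Put the base point at $\alpha\cap\gamma$, and define $a$, $b$ and $K$ as in
Section~\ref{ss:Bend}. The loop $\gamma$ defines an element $c\in K$. Apply
Lemma~\ref{lem:Sweep}(ii) to $\rho(a)$ and $\rho(b)$, and bend along $\beta$ by
the resulting path $h_t$. By \eqref{eq:bend},
\[ \rho_{h_t}(ca^2)=\rho(c)\bigl(\rho(a)h_t\bigr)^2, \]
and this has a fixed point for some $t$. Path-rigidity gives
$\rot\,\rho(ca^2)=0$.

The loop $ca^2$ is freely homotopic to the image of $\gamma$ under $T_\alpha^{2}$
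or $T_\alpha^{-2}$, and $T_\alpha\in\Mod_\rho$ by Corollary~\ref{cor:Twists}. So
$\rot\,\rho(c)=0$ by Lemma~\ref{lem:Inv}, and $T_\gamma\in\Mod_\rho$ by
Lemma~\ref{lem:Twist}. Since $T_\beta\in\Mod_\rho$ as well, the product
$T_\beta T_\alpha T_\gamma$ lies in $\Mod_\rho$. By (C2),
\[
T_\beta T_\alpha T_\gamma(\beta)=T_\beta T_\alpha(\beta)=\alpha,
\qquad
T_\beta T_\alpha T_\gamma(\alpha)=T_\beta(\gamma)=\gamma .
\]
Thus an element of $\Mod_\rho$ takes $\{\alpha,\beta\}$ to $\{\alpha,\gamma\}$.
\end{proof}

\begin{corollary}\label{cor:Mod}
If $\rho$ is path-rigid and has a Fuchsian pair, then $\Mod_\rho=\Mod$.
Consequently, every pair of curves that meet once is Fuchsian, and every
nonseparating curve has rotation number zero.
\end{corollary}

\begin{proof}
By (C1), we can move Lickorish's system so that one edge of its tree is the
given Fuchsian pair. If $\{\alpha,\beta\}$ and $\{\alpha,\gamma\}$ are distinct
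edges, then $\beta$ and $\gamma$ are disjoint, since a tree has no triangle. By
Proposition~\ref{prop:Spread}, an edge adjacent to a Fuchsian edge is therefore
Fuchsian, and so all edges are. By Corollary~\ref{cor:Twists}, $\Mod_\rho$
contains all of Lickorish's generators. The last sentence of the statement now
follows from (C1), Lemma~\ref{lem:Inv} and Lemma~\ref{lem:Sweep}(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Step 3: Maximality of the Euler number}\label{sec:Step3}

\begin{proposition}\label{prop:Max}
If $\rho$ is path-rigid and has a Fuchsian pair, then $\eu(\rho)$ is a nonzero
multiple of $2g-2$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:Mod} and Lemma~\ref{lem:Inv}, the functions $\kappa$ and
$\sigma$ are invariant under all orientation-preserving homeomorphisms of
$\Sigma_g$ that fix the base point.

\smallskip
\emph{The Euler number is nonzero.} A rotation of the standard $4g$-gon permutes
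the pairs $(a_i,b_i)$ cyclically, so $\kappa(a_i,b_i)$ does not depend on $i$.
This common value is nonzero, because these pairs are Fuchsian. By
\eqref{eq:rot}, the commutators $[A_i,B_i]$ either all move every point strictly
to the right, or all move every point strictly to the left. Hence
$\eu(\rho)\neq0$ by \eqref{eq:eu}.

\smallskip
\emph{The Euler number is divisible by $2g-2$.} Put
\[ x_{2i-1}=a_i,\qquad x_{2i}=b_ia_i^{-1}b_i^{-1},\qquad y_k=x_2x_3\cdots x_k . \]
Cutting $\Sigma_g$ along disjoint curves freely homotopic to $a_1,\dots,a_g$
leaves a sphere with $2g$ holes, in which hole $2i-1$ was glued to hole $2i$.
The loops $x_1,\dots,x_{2g}$ are the usual generators of its fundamental group,
with $x_k$ going around hole $k$. For $2\leq k\leq 2g$, the element $y_k$ is a
simple loop around holes $2,\dots,k$. It has holes $1$ and $2$ on opposite
sides, so it is nonseparating in $\Sigma_g$, as are all the $x_k$.

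For $3\leq k\leq 2g$, represent $y_{k-1}$ and $x_k$ by simple loops in this sphere
that touch only at the base point. A regular neighborhood $P_k$ of their union
is a pair of pants, with boundary curves freely homotopic to $y_{k-1}$, $x_k$
and $y_k$. The two loops leave and enter the base point in the same cyclic order
for every $k$, so there is an orientation-preserving homeomorphism $P_3\to P_k$
taking $(y_2,x_3)$ to $(y_{k-1},x_k)$. The complement of $P_k$ in $\Sigma_g$ is
connected. Otherwise, one of its components would be bounded by just one of the
three boundary curves, and that curve would separate. By the classification of
surfaces, the homeomorphism $P_3\to P_k$ extends to $\Sigma_g$. It follows that
\[ e:=\sigma(y_{k-1},x_k) \]
is independent of $k\in\{3,\dots,2g\}$. It is an integer, since $y_{k-1}$, $x_k$
and $y_k$ have rotation number zero by Corollary~\ref{cor:Mod}.

Choose the lifts $A_i$ with translation number zero, and put
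\[ X_{2i-1}=A_i,\qquad X_{2i}=B_iA_i^{-1}B_i^{-1},\qquad Y_k=X_2X_3\cdots X_k . \]
Every $X_k$ has translation number zero, so $e=\rotild(Y_k)-\rotild(Y_{k-1})$ for
$3\leq k\leq 2g$. We have $Y_2=X_2$, and \eqref{eq:eu} says that
$Y_{2g}=X_1^{-1}+\eu(\rho)$. Summing over $k$ gives
\[ \eu(\rho)=\rotild(Y_{2g})-\rotild(Y_2)=(2g-2)\,e . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Euler} and~\ref{thm:Torus}]
The action $\rho$ has a Fuchsian pair, by Lemma~\ref{lem:Exists} in the first case
and by hypothesis in the second. Proposition~\ref{prop:Max} and inequality
\eqref{eq:MW} give $|\eu(\rho)|=2g-2$. By Matsumoto's theorem \cite{Matsumoto},
$\rho$ is semi-conjugate to a Fuchsian action.
\end{proof}

\begin{remark}
Path-rigidity was used only to keep rotation numbers constant along
deformations, and only for elements freely homotopic to simple closed curves.
So the proof gives slightly more: if $\rho$ has a Fuchsian pair and
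$|\eu(\rho)|<2g-2$, then some deformation of $\rho$ changes the rotation number
of a simple closed curve.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CW}
D.~Calegari and A.~Walker,
\emph{Ziggurats and rotation numbers},
J. Mod. Dyn. \textbf{5} (2011), 711--746.

\bibitem{FM}
B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{Ghys}
\'E.~Ghys,
\emph{Groups acting on the circle},
Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{Lickorish}
W.~B.~R. Lickorish,
\emph{A finite set of generators for the homeotopy group of a 2-manifold},
Proc. Cambridge Philos. Soc. \textbf{60} (1964), 769--778;
corrigendum, ibid. \textbf{62} (1966), 679--681.

\bibitem{Mann}
K.~Mann,
\emph{Spaces of surface group representations},
Invent. Math. \textbf{201} (2015), 669--710.

\bibitem{MW19}
K.~Mann and M.~Wolff,
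\emph{A characterization of Fuchsian actions by topological rigidity},
Pacific J. Math. \textbf{302} (2019), 181--200; arXiv:1711.05665.

\bibitem{MW20}
K.~Mann and M.~Wolff,
\emph{Rigidity of mapping class group actions on $S^1$},
Geom. Topol. \textbf{24} (2020), 1211--1223; arXiv:1808.02979.

\bibitem{MW24}
K.~Mann and M.~Wolff,
\emph{Rigidity and geometricity for surface group actions on the circle},
Geom. Topol. \textbf{28} (2024), 2345--2398; arXiv:1710.04902.

\bibitem{Matsumoto}
S.~Matsumoto,
\emph{Some remarks on foliated $S^1$ bundles},
Invent. Math. \textbf{90} (1987), 343--358.

\bibitem{Milnor}
J.~Milnor,
\emph{On the existence of a connection with curvature zero},
Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{Wood}
J.~W. Wood,
\emph{Bundles with totally disconnected structure group},
Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
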